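\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{computation}{Computation}
\newtheorem{statement}{Statement}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\diam}{diam}

\title{The minimal dilation of plane Peano monofractals is five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a self-similar (monofractal) Peano curve
$\gamma\colon[0,1]\to[0,1]^2$ of genus $21\times21$ with Euclidean dilation
$$
\sup_{t_1<t_2}\frac{\|\gamma(t_2)-\gamma(t_1)\|^2}{t_2-t_1}=5.
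$$
The previous record for monofractals was $5\frac{43}{73}$, held by the YE-curve of
Malykhin and Shchepin. By a theorem of Shchepin and Bauman, no plane monofractal has
dilation below $5$. So the minimum over all genera exists and equals $5$.
\end{abstract}

\section{Introduction}

A Peano monofractal fills a square by passing through an $s\times s$ grid of smaller
squares and tracing a reduced copy of itself in each of them. Its dilation measures how
far the curve can move in a given time. It is natural to ask how small the dilation of
such a curve can be.

For the Hilbert curve, of genus $2\times2$, the dilation is $6$ (K.~Bauman~\cite{B06}).
E.~Shchepin and K.~Bauman~\cite{SB08} found a curve of genus $3\times3$ with dilation
$5\frac23$; it also appears in the work of H.~Haverkort and F.~van
Walderveen~\cite{HW10}. Yu.~Malykhin and E.~Shchepin~\cite{MS20,MS23} used SAT-solvers
to examine all genera up to $6\times6$. The minimum in that range is
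$5\frac{43}{73}=5.589\ldots$, attained only by their YE-curve. We know of no later
improvement.

In the other direction, Shchepin~\cite{S04} and Bauman~\cite{B14} showed that the
dilation of a plane monofractal is never less than $5$. The value $5$ was known to occur
for Wierum's $\beta\Omega$ curve~\cite{W02,HW10}, but that curve is built from two
patterns and is not a monofractal.

We close the gap by giving a monofractal with dilation exactly $5$. The curve is defined
by an explicit numbering of the $21\times21$ grid. We show that the bound on its dilation
follows from finitely many inequalities between integers, which concern the first
subdivision only. The numbering was found and checked by hand. The appendix describes the
check and also states it as a short program.

The use of junctions, derived junctions and the moments at which a curve visits the
vertices of its square comes from~\cite{S04,SB08}. The $2\times2$ patterns of the
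$\beta\Omega$ curve served as a model for several parts of our numbering.

Section~\ref{sec_def} contains the definitions and Section~\ref{sec_res} the results. The
curve is constructed in Section~\ref{sec_curve}, and its dilation is found in
Section~\ref{sec_upper}. We end with some open questions.

\section{Definitions}\label{sec_def}

We follow the terminology of~\cite{MS23} and write $|x|$ for the Euclidean norm.

\paragraph{Dilation.}
The \textit{$\ell_p$-dilation} of a plane curve $\gamma$ is
$$
\WD_p(\gamma):=\sup_{t_1<t_2}\frac{\|\gamma(t_2)-\gamma(t_1)\|_p^2}{t_2-t_1}.
$$
Unless stated otherwise, $p=2$.

\paragraph{Monofractals.}
Two curves are \textit{isometric} if they differ by an isometry of the plane and an
isometry of the time interval; the latter may reverse time.

\begin{definition}
A continuous surjection $\gamma\colon[0,1]\to[0,1]^2$ is a \textit{Peano monofractal} of
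\textit{genus} $s\times s$, $s\ge2$, if each of its \textit{fractions}
$\gamma|_{[k/s^2,(k+1)/s^2]}$ fills a square of the $s\times s$ grid and becomes isometric
to $\gamma$ when space is stretched by $s$ and time by $s^2$.
\end{definition}

The sequence of the grid squares in the order of traversal is the \textit{prototype}. Two
consecutive fractions form a \textit{junction}.

\paragraph{Chains.}
A \textit{chain} is a sequence $S_0,\ldots,S_m$ of distinct unit squares of the integer
grid in which consecutive squares share a side. If $S_j=S_i+(a,b)$, we put
$$
D(i,j):=\diam(S_i\cup S_j)^2=(|a|+1)^2+(|b|+1)^2.
$$
Each step changes the parity of $a+b$, so
\begin{equation}\label{parity}
D(i,j)\equiv j-i\pmod 2.
\end{equation}

\section{Results}\label{sec_res}

\begin{theorem}\label{th_main}
There is a plane Peano monofractal $\gamma$ of genus $21\times21$ with
$\WD_2(\gamma)=\WD_\infty(\gamma)=5$.
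\end{theorem}

The YE-curve has $\WD_\infty=5\frac13$~\cite{MS23}, so both of its dilations are
improved. For the Euclidean one nothing more can be gained.

\begin{theoremA}[\cite{S04,B14}]
Every plane Peano monofractal $\gamma$ satisfies $\WD_2(\gamma)\ge5$.
\end{theoremA}

\begin{corollary}
The minimum of $\WD_2$ over plane Peano monofractals of all genera is attained and equals
$5$.
\end{corollary}

In contrast to the case of small genus, the minimal curve is far from unique.

\begin{theorem}\label{th_many}
There are at least $2^{50}$ pairwise non-isometric plane Peano monofractals of genus
$21\times21$ with $\WD_2=5$.
\end{theorem}

Table~\ref{tbl_dil} compares the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{genus} & \textbf{minimal monofractal} & $\WD_2$\\
\hline
$2\times2$ & Hilbert~\cite{B06} & $6$\\
$3\times3$ & Meurthe~\cite{SB08,HW10} & $5\frac23$\\
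$\le6\times6$ & YE~\cite{MS23} & $5\frac{43}{73}$\\
any & Theorem~\ref{th_main}; lower bound~\cite{S04,B14} & $5$\\
\hline
\end{tabular}
\caption{Minimal dilation of plane monofractals}\label{tbl_dil}
\end{table}

\section{Construction of the curve}\label{sec_curve}

We let the curve take time $5$. Thus we construct
$\Gamma=(x,y)\colon[0,5]\to[0,1]^2$, put $\gamma(t):=\Gamma(5t)$, and aim at the
inequality $|\Gamma(t)-\Gamma(t')|^2\le|t-t'|$.

\subsection{The prototype}

Table~\ref{tbl_proto} defines a chain $Q_0,\ldots,Q_{440}$ that fills $[0,21]^2$. Let
$(x_k,y_k)$ be the lower left vertex of $Q_k$. Let $m_k\in\{\mathrm{E,N,W,S}\}$ be the
direction of the step from $Q_{k-1}$ to $Q_k$.

\begin{table}[h]
\centering\scriptsize
\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{r|*{21}{r}}
20&176&177&180&181&186&187&188&199&200&201&202&261&262&263&266&267&268&281&282&283&284\\
19&175&178&179&182&185&190&189&198&197&204&203&260&259&264&265&270&269&280&279&286&285\\
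18&174&173&172&183&184&191&192&195&196&205&206&207&258&255&254&271&274&275&278&287&288\\
17&169&170&171&160&159&158&193&194&217&216&209&208&257&256&253&272&273&276&277&290&289\\
16&168&165&164&161&156&157&222&221&218&215&210&211&250&251&252&309&308&305&304&291&292\\
15&167&166&163&162&155&154&223&220&219&214&213&212&249&248&247&310&307&306&303&294&293\\
14&144&145&146&149&150&153&224&227&228&231&232&233&244&245&246&311&312&301&302&295&296\\
13&143&142&147&148&151&152&225&226&229&230&235&234&243&242&315&314&313&300&299&298&297\\
12&140&141&136&135&106&105&102&101&96&95&236&237&240&241&316&317&318&329&330&331&332\\
11&139&138&137&134&107&104&103&100&97&94&93&238&239&366&365&320&319&328&327&334&333\\
10&128&129&130&133&108&109&110&99&98&91&92&371&370&367&364&321&322&325&326&335&336\\
9&127&126&131&132&113&112&111&84&85&90&89&372&369&368&363&362&323&324&339&338&337\\
8&124&125&120&119&114&115&82&83&86&87&88&373&374&359&360&361&352&351&340&341&342\\
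7&123&122&121&118&117&116&81&80&79&76&75&376&375&358&357&356&353&350&347&346&343\\
6&24&25&26&29&30&35&36&37&78&77&74&377&380&381&382&355&354&349&348&345&344\\
5&23&22&27&28&31&34&39&38&71&72&73&378&379&384&383&418&419&420&425&426&427\\
4&20&21&16&15&32&33&40&41&70&69&68&391&390&385&386&417&416&421&424&429&428\\
3&19&18&17&14&13&46&45&42&65&66&67&392&389&388&387&414&415&422&423&430&431\\
2&4&5&6&11&12&47&44&43&64&63&62&393&394&401&402&413&412&411&434&433&432\\
1&3&2&7&10&49&48&53&54&57&58&61&396&395&400&403&406&407&410&435&438&439\\
0&0&1&8&9&50&51&52&55&56&59&60&397&398&399&404&405&408&409&436&437&440\\
\hline
&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20
\end{tabular}
\caption{The prototype: the number $k$ stands in column $x_k$ and row $y_k$}
\label{tbl_proto}
\end{table}

The metric properties of the table that we need are collected in the following finite
statement. Its verification is described in Appendix~\ref{sec_check}.

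\begin{computation}\label{comp}
The chain $Q_0,\ldots,Q_{440}$ has the following properties.
\begin{itemize}
\item[(a)] $D(i,j)\le5(j-i)$ for all $i<j$, except for the nine pairs below. In each of
them the two squares lie in one row or column, and $D(i,j)=5(j-i)+2$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$(i,j)$ & $m_im_{i+1}$ & $m_jm_{j+1}$\\
\hline
$(199,202)$, $(261,268)$, $(281,284)$, $(329,332)$ & $\mathrm{NE}$ & $\mathrm{ES}$\\
$(116,123)$, $(297,300)$ & $\mathrm{SW}$ & $\mathrm{WN}$\\
$(222,225)$, $(371,378)$ & $\mathrm{WS}$ & $\mathrm{SE}$\\
$(132,135)$ & $\mathrm{EN}$ & $\mathrm{NW}$\\
\hline
\end{tabular}
\end{center}
\item[(b)] Let $(u,v,n)$ be one of the triples
$$
(y_k,\,x_k,\,k),\qquad (x_k,\,y_k,\,k),\qquad (20-x_k,\,y_k,\,440-k).
$$
Then $2(u+1)^2+(v+1)^2\le5n+3$. The only exception is the second triple for $k=1$, which
equals $(1,0,1)$.
\item[(c)] If $k>176$, then $5k-877+(21-y_k)^2\le168x_k-2x_k^2$.
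\end{itemize}
\end{computation}

\subsection{Orientations of the fractions}

Put $g_0=(0,0)$ and $g_{441}=(21,0)$. For $1\le k\le440$ let the \textit{gate} $g_k$ be
the lower left vertex of $Q_k$ if $m_k\in\{\mathrm{E,N}\}$, and its upper right vertex
otherwise. Then $g_k\in Q_{k-1}\cap Q_k$, and $g_{k+1}$ is the lower right or the upper
left vertex of $Q_k$. Hence $g_kg_{k+1}$ is a side of $Q_k$. We call it the
\textit{base} of $Q_k$.

For $0<k<440$ the square $Q_k$ is \textit{straight} if $m_k=m_{k+1}$, and
\textit{turning} otherwise. The base of a turning square is the side shared with
$Q_{k+1}$ if $m_km_{k+1}\in\{\mathrm{ES,SE,NW,WN}\}$. In the other four cases it is the
side shared with $Q_{k-1}$. The turning squares of the first kind and $Q_{440}$ are
called \textit{backward}. All other squares are \textit{forward}.

Let $\psi_k$ be the isometry of $[0,1]^2$ onto $Q_k$ that takes $(0,0),(1,0)$ to
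$g_k,g_{k+1}$ if $Q_k$ is forward, and to $g_{k+1},g_k$ if $Q_k$ is backward. Define
$\Gamma$ by
\begin{equation}\label{selfsim}
21\,\Gamma\Bigl(\frac{5k+t}{441}\Bigr)=
\begin{cases}
\psi_k(\Gamma(t)), & Q_k\text{ forward},\\
\psi_k(\Gamma(5-t)), & Q_k\text{ backward},
\end{cases}
\qquad 0\le t\le5.
\end{equation}
This is the fixed point equation of a contraction on the space of continuous curves in
$[0,1]^2$ from $(0,0)$ to $(1,0)$, so it has a unique solution. The image of $\Gamma$ is
closed and dense in the square. Thus $\gamma(t)=\Gamma(5t)$ is a monofractal of genus
$21\times21$.

The square $Q_{176}$ is forward, and $\psi_{176}$ is the translation by $(0,20)$. Since
$5\cdot176+2=2\cdot441$, equation~\eqref{selfsim} gives
$21\,\Gamma(2)=\Gamma(2)+(0,20)$, that is,
\begin{equation}\label{corner}
\Gamma(2)=(0,1).
\end{equation}

\subsection{Ports}

A \textit{port} consists of an endpoint of $\Gamma$ and a side of the square containing
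it. We use three of the four ports. Each one assigns coordinates $(u,v,s)$ to the moment
$t$. Here $u$ is the distance from $\Gamma(t)$ to the side, $v$ is the displacement along
the side from the endpoint, and $s$ is the time distance to the endpoint.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
port & endpoint & side & $(u,v,s)$\\
\hline
1 & $\Gamma(0)$ & bottom & $(y,\,x,\,t)$\\
2 & $\Gamma(0)$ & left & $(x,\,y,\,t)$\\
3 & $\Gamma(5)$ & right & $(1-x,\,y,\,5-t)$\\
\hline
\end{tabular}
\end{center}
An isometric copy of $\Gamma$ inherits the ports and their coordinates. A pair of ports
is \textit{admissible} unless both are port~2.

By construction, the copy of $\Gamma$ in $Q_k$ is entered and left through the following
ports:
$$
\text{straight: }2\to3;\qquad
\text{forward turning: }1\to3;\qquad
\text{backward turning: }3\to1.
$$
Also, $Q_0$ is left and $Q_{440}$ is entered through port~3. No square is left through
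port~2, so every junction joins an admissible pair of ports.

Derived junctions are controlled by the two end squares. Ports 1 and 2 of the whole curve
restrict to ports 1 and 2 of the copy in $Q_0$. The base of the backward square $Q_{440}$
is its right side, so port~3 of the whole curve restricts to port~1 of the copy in
$Q_{440}$. Hence
\begin{equation}\label{derived}
\text{an admissible pair of ports restricts to an admissible pair.}
\end{equation}

\section{Upper bound}\label{sec_upper}

Let $\eps\ge0$ be the least number for which the following three inequalities hold.
\begin{itemize}
\item[(I)] $|\Gamma(t)-\Gamma(t')|^2\le|t-t'|+\eps$ for all $t,t'$.
\item[(II)] $(u+u')^2+(v-v')^2\le s+s'+\eps$ whenever $(u,v,s)$ and $(u',v',s')$ are the
coordinates of two moments in two ports forming an admissible pair.
\item[(III)] $t-2+(1-y(t))^2\le8x(t)-2x(t)^2+\eps$ for all $t$.
\end{itemize}
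All quantities here are bounded, so $\eps$ is finite. We will show that
$\eps\le2\eps/441$.

\subsection{Filled chains}

A \textit{filled chain} is a chain $S_0,\ldots,S_m$ together with a continuous curve $C$
whose restriction to $[5k,5k+5]$ is isometric to $\Gamma$ and fills $S_k$, for every $k$.

A pair $i<j$ is \textit{special} if $5(j-i)+1=L^2$ for an integer $L\ge4$ and, in suitable
Cartesian coordinates,
$$
C(5i+t)=(x(t),y(t)),\qquad C(5j+5-t)=(L-x(t),y(t)),\qquad0\le t\le5.
$$
This property is preserved by isometries of $C$, including time reversal.

\begin{definition}
A filled chain is \textit{admissible} if
\begin{itemize}
\item at every junction, the transition point and the common side form a port of each of
the two copies, and this pair of ports is admissible;
\item every pair $i<j$ is special or satisfies $D(i,j)\le5(j-i)$.
\end{itemize}
\end{definition}

A special pair has $D(i,j)=L^2+1$, and $D(i,i)=2$. So in an admissible chain
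\begin{equation}\label{weak}
D(i,j)\le5(j-i)+2\qquad\text{for all }i\le j.
\end{equation}

\begin{lemma}\label{lem_chain}
The curve of an admissible filled chain satisfies
$|C(T)-C(T')|^2\le|T-T'|+2\eps$ for all $T,T'$.
\end{lemma}

\begin{proof}
Let $T<T'$, $T\in[5i,5i+5]$ and $T'\in[5j,5j+5]$ with $i\le j$. Put $n=j-i$, $p=C(T)$ and
$q=C(T')$. For $n=0$ the claim follows from (I), and for $n=1$ from (II). Let $n\ge2$.

\textit{Case 1: the pair $i,j$ is special.}
Write $T=5i+t$, $T'=5j+5-t'$, $\Gamma(t)=(x,y)$ and $\Gamma(t')=(x',y')$. Then
$T'-T=L^2+4-t-t'$. We have $(y-y')^2\le(1-y)^2+(1-y')^2$, because both $1-y$ and $1-y'$
are nonnegative. Using this, $L\ge4$ and (III), we get
\begin{align*}
|p-q|^2&=(L-x-x')^2+(y-y')^2\\
&\le L^2+\bigl(2x^2-8x+(1-y)^2\bigr)+\bigl(2x'^2-8x'+(1-y')^2\bigr)\\
&\le L^2+(2-t+\eps)+(2-t'+\eps)=T'-T+2\eps.
\end{align*}

\textit{Case 2: $D(i,j)\le5n$.}
Let $(u,v,s)$ be the coordinates of $T$ in the exit port of $S_i$, and $(u',v',s')$ those
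of $T'$ in the entrance port of $S_j$. Then $T'-T=5(n-1)+s+s'$.

Inequality (I), applied to a moment and the endpoint of the port, gives
$s+\eps\ge u^2+v^2$. By~\eqref{corner}, the moment $2$ has coordinates $(1,0,2)$ in
port~1, and port~1 forms an admissible pair with every port. So (II) gives
$s+2+\eps\ge(u+1)^2+v^2$. Together,
$$
s+\eps\ge\varphi(u,v):=u^2+v^2+\max(2u-1,0),
$$
and likewise for $s'$. It remains to prove that
$$
F:=|p-q|^2-\varphi(u,v)-\varphi(u',v')-5(n-1)\le0 .
$$
We now regard $p\in S_i$ and $q\in S_j$ as arbitrary points, so that $F$ is a function of
$(u,v,u',v')\in[0,1]^4$.

The expression $|p-q|^2-u^2-v^2-u'^2-v'^2$ is affine in each of the four variables
separately. In particular, we may assume that $v,v'\in\{0,1\}$. Fix them, and denote by
$F_{ab}$ the value of $F$ at $(u,u')=(a,b)\in\{0,1\}^2$. We claim that
\begin{equation}\label{vertices}
F_{ab}\le a+b-2.
\end{equation}
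If $a=0$, then $p\in S_{i+1}$; if $b=0$, then $q\in S_{j-1}$. Also $\varphi(1,v)\ge2$.
Hence, by the assumption of Case~2 and~\eqref{weak},
\begin{align*}
F_{11}&\le D(i,j)-4-5(n-1)\le1,\\
F_{01}&\le D(i+1,j)-2-5(n-1)\le0,\\
F_{10}&\le D(i,j-1)-2-5(n-1)\le0,\\
F_{00}&\le D(i+1,j-1)-5(n-1)\le-3.
\end{align*}
Thus $F_{ab}\le a+b-1$.

The remaining unit comes from parity. The exit point of $S_i$ is joined to the entrance
point of $S_j$ by $n-1$ grid edges, one for each intermediate square. Therefore
$|p-q|^2\equiv(n-1)+a+v+b+v'\pmod2$. Since $\varphi(a,v)=2a+v$ and
$\varphi(b,v')=2b+v'$, the integer $F_{ab}$ has the parity of $a+b$. This
proves~\eqref{vertices}.

Finally, $\max(2u-1,0)=u-\min(u,1-u)$. So
$$
F=H(u,u')+\min(u,1-u)+\min(u',1-u'),
$$
where $H$ is affine in each variable and $H(a,b)=F_{ab}$. By~\eqref{vertices} we have
$H\le u+u'-2$ on $[0,1]^2$. Hence $F\le(u+u'-2)+(1-u)+(1-u')=0$.
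\end{proof}

\subsection{Two admissible chains}

Put $C(T):=21\,\Gamma(T/441)$, $0\le T\le2205$.

\begin{lemma}\label{lem_proto}
The chain $Q_0,\ldots,Q_{440}$, filled by $C$, is admissible.
\end{lemma}

\begin{proof}
The junctions were checked in Section~\ref{sec_curve}. By Computation~\ref{comp}(a), it
remains to see that the nine listed pairs are special.

Take a pair from the first line of the list. The square $Q_i$ is forward, $Q_j$ is
backward, and $Q_j$ lies to the right of $Q_i$ in the same row. Both bases are bottom
sides, traversed from left to right. So the two copies are placed as in the definition,
with $L=4$ if $j-i=3$ and $L=6$ if $j-i=7$.

The other three lines are obtained from the first by the half-turn and by the reflections
in the two diagonals. These maps preserve the rules defining the gates and the backward
turning squares.
\end{proof}

Now take an admissible pair of ports. Draw the curve $C$ in the coordinates $(21u,21v)$
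of the first port, and once more in the coordinates $(-21u',21v')$ of the second port.
The two drawings lie on opposite sides of the vertical axis, and the endpoints of both
ports are at the origin. Traverse the left drawing towards this endpoint and the right
drawing away from it. The result is a filled chain of $882$ squares, which we call the
\textit{double}.

\begin{lemma}\label{lem_double}
The double is admissible.
\end{lemma}

\begin{proof}
The middle junction is covered by~\eqref{derived}. All other junctions, and all pairs of
squares in the same half, are covered by Lemma~\ref{lem_proto}.

Consider one square from each half. The three triples in Computation~\ref{comp}(b)
correspond to ports 1, 2 and 3. Each gives the integer position $(u,v)$ of a square
relative to the port, and its number $n$ counted from the port. Let our squares have
triples $(u,v,n)$ and $(u',v',n')$. They are $n+n'+1$ steps apart in the double, and
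$$
D=(u+u'+2)^2+(|v-v'|+1)^2 .
$$
Suppose that neither triple is the exception in (b), and assume by symmetry that
$v\ge v'$. Then
$$
D\le\bigl(2(u+1)^2+(v+1)^2\bigr)+2(u'+1)^2\le(5n+3)+(5n'+2)=5(n+n'+1).
$$
Now suppose that $(u,v,n)=(1,0,1)$ is the exception. It belongs to port~2, so the other
port is 1 or 3, and the other triple satisfies the inequality in (b). Hence
$$
D=(u'+3)^2+(v'+1)^2\le8+2(u'+1)^2+(v'+1)^2\le5n'+11.
$$
By~\eqref{parity} we have $D\equiv n'\pmod2$. So $D\le5n'+10=5(n+n'+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_main}}

Lemmas~\ref{lem_chain} and~\ref{lem_proto} give
\begin{equation}\label{big}
|C(T)-C(T')|^2\le|T-T'|+2\eps.
\end{equation}
Dividing by $441$, we obtain (I) with $2\eps/441$ in place of $\eps$. In the same way,
Lemmas~\ref{lem_chain} and~\ref{lem_double} give (II) with $2\eps/441$ in place of $\eps$.

We turn to (III). Write $C(T)=(X,Y)$. After multiplication by $441$, the inequality (III)
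with $2\eps/441$ in place of $\eps$ reads
\begin{equation}\label{third}
T-882+(21-Y)^2\le168X-2X^2+2\eps.
\end{equation}
The function $168X-2X^2$ is nonnegative and increasing on $[0,21]$. There are three
ranges of $T$.
\begin{itemize}
\item $T\le882$. By~\eqref{corner}, $C(882)=(0,21)$. So~\eqref{big} gives
$(21-Y)^2\le882-T+2\eps$, which implies~\eqref{third}.
\item $882\le T\le885$. Here $C(T)=\Gamma(T-880)+(0,20)$. Inequality (III) at the moment
$T-880$ bounds the left side of~\eqref{third} by $8X-2X^2+\eps$.
\item $5k\le T\le5k+5$ with $k>176$. The left side of~\eqref{third} is at most
$5k-877+(21-y_k)^2$, and $X\ge x_k$. So Computation~\ref{comp}(c) applies.
\end{itemize}

Thus (I)--(III) all hold with $2\eps/441$ in place of $\eps$. By minimality, $\eps=0$.
Now (I) says that $\WD_2(\gamma)\le5$.

For the reverse inequality, apply~\eqref{corner} to the copies in $Q_{199}$ and
$Q_{202}$. It gives $C(997)=(7,21)$ and $C(1013)=(11,21)$. These points are at distance
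$4$ in both norms and $16$ units of time apart. Hence
$5\le\WD_\infty(\gamma)\le\WD_2(\gamma)\le5$.\qed

\subsection{Proof of Theorem~\ref{th_many}}

The straight squares of the prototype form more than $50$ maximal runs of consecutive
squares; the fiftieth run is the single square $Q_{251}$. Choose any set of runs, declare
their squares backward, and define a curve by~\eqref{selfsim}.

A backward straight square is entered through port~3 and left through port~2. The next
square is either in the same run or not straight, so it is not entered through port~2.
Hence all junctions are still admissible. The proof of Theorem~\ref{th_main} used the
orientation of straight squares for nothing else, so every curve obtained in this way has
dilation $5$.

An isometry between two of these curves preserves the square and the set of endpoints. So
it is either the identity, or the reflection $x\mapsto1-x$ combined with time reversal.
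The second case is impossible, since $Q_{439}$ is not the mirror image of $Q_1$. In
particular, none of the curves is symmetric. Therefore the forward and the backward copy
in a square are different, and different sets of runs give non-isometric curves.\qed

\section{Further work}

\paragraph{The smallest genus.}
By~\cite{MS23} and Theorem~\ref{th_main}, the smallest $s$ for which a monofractal of
genus $s\times s$ has dilation $5$ satisfies $7\le s\le21$. We do not know its value. Our
construction needs the upper left vertex of the square to be visited at exactly $2/5$ of
the total time. This forces $5\mid s^2-1$, and the parity of the corner square then
forces $s$ to be odd. The conditions of Computation~\ref{comp} involve only the prototype,
so their analogues for other $s$ are well suited to the SAT approach of~\cite{MS23}.

\paragraph{Wider classes.}
For cubically decomposable plane curves, which include all multifractals, the minimal
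dilation is known to be greater than $4$ and at most $5$~\cite{MS23}. For arbitrary curves
filling the square it lies between $3\frac58$~\cite{SM21} and $4$~\cite{NRS02}. Our
results do not narrow these two ranges.

\appendix
\section{Verification of Computation~\ref{comp}}\label{sec_check}

\paragraph{Part (a).}
Call $Q_k$ a \textit{south-west corner} if none of its neighbours in the chain lies
directly to the south or to the west of it. The three other kinds of corners are defined
in the same way. Two corners are \textit{opposite} if one is a south-west corner and the
other is a north-east corner lying to the north-east of it, or similarly for the other
diagonal. Put $e(i,j):=D(i,j)-5|j-i|$. By~\eqref{parity}, this number is even.

\begin{statement}
Suppose that $e\le0$ for all pairs of opposite corners. If $i\ne j$ and $e(i,j)>0$, then
$Q_i$ and $Q_j$ lie in one row or column and $e(i,j)=2$.
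\end{statement}

\begin{proof}
Suppose first that the squares lie in different rows and different columns. Replace one of
them by a neighbour in the chain that is farther from the other square. Then $D$ grows by
at least $5$ and $|j-i|$ by at most $1$, so $e$ does not decrease. The process ends at a
pair of opposite corners. Hence $e(i,j)\le0$.

If the squares lie in one row, make such replacements along the row for as long as
possible. Again $e$ does not decrease. At the end, at least one of the two squares has a
neighbour in another row. Passing to that neighbour raises $D$ by $3$, so it lowers $e$ by
at most $2$, and the new pair is of the kind already treated. Hence $e(i,j)\le2$. Columns
are handled in the same way.
\end{proof}

So the check has two steps. The first is to compare opposite corners. For such a pair, $D$
is the squared distance between the outer vertices of the two squares, and only moderate
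values of $j-i$ need attention.

For example, $Q_{60}$ is a south-east corner with outer vertex $(11,0)$. For $j\ge173$ an
opposite corner gives $D\le11^2+21^2\le5(j-60)$. The opposite corners with $60<j<173$ give
the following values.
\begin{center}\small
\begin{tabular}{|l|*{11}{r}|}
\hline
$j$&65&71&76&82&84&91&96&102&106&113&120\\
$D(60,j)$&25&45&68&106&116&125&178&194&218&149&162\\
$5(j-60)$&25&55&80&110&120&155&180&210&230&265&300\\
\hline
$j$&124&128&136&140&144&149&156&160&165&169&\\
$D(60,j)$&202&242&250&290&346&289&338&388&389&445&\\
$5(j-60)$&320&340&380&400&420&445&480&500&525&545&\\
\hline
\end{tabular}
\end{center}
Doing the same for every corner, one finds $e\le0$ for all opposite pairs. For
$j-i\ge6$ equality occurs at
\begin{center}\small
$(24,33)$, $(37,50)$, $(50,58)$, $(110,123)$, $(115,123)$, $(116,124)$, $(144,152)$,
$(158,167)$, $(176,208)$,\\
$(176,212)$, $(222,239)$, $(225,233)$, $(238,254)$, $(260,268)$, $(261,269)$,
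$(261,277)$, $(281,297)$,\\
$(284,300)$, $(365,378)$, $(365,397)$, $(370,378)$, $(371,379)$, $(371,387)$,
$(409,418)$, $(427,436)$.
\end{center}

The second step is to find the pairs with $e=2$ in one row or column. If the squares are
at distance $a$, this means $(a+1)^2=5(j-i)+1$, that is,
$$
(a,j-i)\in\{(3,3),(5,7),(8,16),(10,24),(13,39),(15,51),(18,72),(20,88)\}.
$$
Table~\ref{tbl_proto} contains six pairs of the first kind, three of the second and none
of the others. These are the nine pairs listed in (a).

\paragraph{Part (b).}
The left side never exceeds $3\cdot21^2=5\cdot264+3$, so only $n<264$ has to be checked.
For each triple we list a sequence of values $n_0$. The table shows that the left side is
at most $5n_0+3$ for all $n$ from $n_0$ up to, but not including, the next listed value.
\begin{itemize}
\item First triple: $0$, $1$, $2$, $4$, $5$, $11$, $15$, $24$, $35$, $73$, $93$, $150$,
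$175$, $176$, $177$, $180$, $186$, $199$, $202$, $261$, $264$.
\item Second triple (omitting $n=1$): $0$, $2$, $5$, $9$, $12$, $13$, $29$, $36$, $58$,
$73$, $92$, $176$, $264$.
\item Third triple: $0$, $1$, $2$, $4$, $5$, $11$, $20$, $22$, $39$, $43$, $48$, $63$,
$69$, $122$, $179$, $224$, $257$, $264$.
\end{itemize}

\paragraph{Part (c).}
For $k>176$ we have $x_k\ge1$, and the table gives the following bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$x_k$ & $k\le$ & $y_k\ge$ & left side $\le$ & right side $\ge$\\
\hline
$1,2$ & 180 & 19 & 27 & 166\\
$3,\ldots,10$ & 236 & 12 & 384 & 486\\
$11,12$ & 398 & 0 & 1554 & 1606\\
$13,\ldots,20$ & 440 & 0 & 1764 & 1846\\
\hline
\end{tabular}
\end{center}

\paragraph{The check as a program.}
Our verification was done by hand, as described above. For a reader who prefers to repeat
it by machine, the following Python listing states all the inequalities directly, without
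any reduction. The word \texttt{w} is $m_1m_2\ldots m_{440}$.

{\footnotesize
\begin{verbatim}
w = ("ENWNEESSENNENWNWSWWN" "ENWNEESENESSENNEESWS" "ESSWNWSSWSEENESENESE"
     "NNWWNEENWWNEENNWSWNW" "WNENESEENWNENWNWSSWN" "NWSWNWSSEESWWSESWWNW"
     "SWWNENWNEESENNNWSWWN" "ENWNEESENESENNWNENWW" "SSWNWSWNNEENWWNNESEN"
     "ESSENNEESWSESENENWNE" "EESWSEESWSESWWNNWSSW" "NWSSSENESENEESWSESEN"
     "ENWNEENWWNEENNWSWNNW" "NEESENEESWSSENESENNW" "NEEESWSESWSESWSESWWW"
     "NENNWSWNWSSESWWSEESW" "SESENENWNEEESWSESWWS" "EESSWNWSWNNWSSWNWWNE"
     "ENWNNWSSWNWSSESWSSEN" "EESWSESWWNWSSESWSEEN" "NESSENESENNWWNENWNEE"
     "SSENNEESWSESWWSSENES")
step = {"E": (1,0), "N": (0,1), "W": (-1,0), "S": (0,-1)}
c = [(0,0)]
for m in w:
    c.append((c[-1][0] + step[m][0], c[-1][1] + step[m][1]))
assert sorted(c) == [(x,y) for x in range(21) for y in range(21)]
assert c[176] == (0,20) and c[440] == (20,0)
def D(i,j):
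    return (abs(c[i][0]-c[j][0])+1)**2 + (abs(c[i][1]-c[j][1])+1)**2
bad = [(i,j) for i in range(441) for j in range(i+1,441) if D(i,j) > 5*(j-i)]
assert bad == [(116,123), (132,135), (199,202), (222,225), (261,268),
               (281,284), (297,300), (329,332), (371,378)]
for k, (x,y) in enumerate(c):
    assert 2*(y+1)**2 + (x+1)**2 <= 5*k + 3
    assert 2*(x+1)**2 + (y+1)**2 <= 5*k + 3 or k == 1
    assert 2*(21-x)**2 + (y+1)**2 <= 5*(440-k) + 3
    assert k <= 176 or 5*k - 877 + (21-y)**2 <= 168*x - 2*x*x
\end{verbatim}
}

\end{document}
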